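\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp action bounds for brake orbits]{Sharp action bounds for brake orbits on reversible convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the least action of a brake orbit on a reversible convex hypersurface in $\R^{2n}$ with the least action of a closed characteristic. We show that the upper bound $2$ for their ratio, due to Kim, Kim and Kwon, is optimal for every $n\geq 2$. For a particle in a convex potential, we prove that the optimal dimension-free constant is $\sqrt2$, and that the optimal constant for $n$ degrees of freedom differs from $\sqrt2$ by a quantity of exact order $n^{-2}$.
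\end{abstract}

\maketitle

\section{Introduction}

Brake orbits are the periodic motions of a reversible Hamiltonian system which come to rest and then retrace their path. Seifert \cite{Seifert} found them in potential wells, and his existence theorem was extended by Weinstein \cite{Weinstein} and Rabinowitz \cite{Rabinowitz}. Half of a brake orbit is a chord with endpoints on a Lagrangian plane, so the least action of a brake orbit is a relative counterpart of the systole. It is the quantity measured, on convex domains, by the symmetric capacities studied by Liu and Wang \cite{LiuWang} and by Jin and Lu \cite{JinLu}.

It is natural to ask how much action is lost by insisting on symmetry. For central symmetry nothing is lost, by a theorem of Akopyan and Karasev \cite{AkopyanKarasev}. For time reversal, the problem was taken up by Kim, Kim and Kwon \cite{KKK}. Using Floer theory, they proved that on a convex hypersurface the shortest symmetric orbit is at most twice as long as the shortest orbit. They also showed that the two lengths agree for convex toric domains with complex conjugation, that they may differ for a small perturbation of the round sphere, and that no bound holds for star-shaped hypersurfaces. As far as we know, the optimal constant for convex hypersurfaces has remained undetermined, and no constant smaller than $2$ has been available for the systems of classical mechanics.

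In this paper, we find the optimal constant in both settings. We use coordinates $z=(q,p)$ on $\R^{2n}=\R^n\times\R^n$, and write $A(z)=\int p\cdot dq$ for the action of a path.

\begin{defn}
Let $\rho(q,p)=(q,-p)$, and let $L=\{p=0\}$ be its fixed point set. A convex body $K\subset\R^{2n}$ is \emph{reversible} if $\rho(K)=K$. Suppose that such a body has smooth boundary.
\begin{enumerate}
\item A \emph{characteristic} is a path on $\partial K$ along which $(-\dot p,\dot q)$ is a positive multiple of the outer normal.
\item A \emph{chord} is a characteristic with both endpoints on $L$, and a \emph{brake orbit} is a closed characteristic whose image is invariant under $\rho$.
\item We denote by $\sys(K)$ the least action of a closed characteristic, and by $\sys_\rho(K)$ the least action of a brake orbit. Following \cite{KKK}, we call
\[
\cR(K)=\frac{\sys_\rho(K)}{\sys(K)}
\]
the \emph{symmetric ratio} of $K$.
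\end{enumerate}
\end{defn}

For $n=1$ the ratio is always $1$. Our first result gives its range in all other dimensions.

\begin{thm}\label{thm:general}
Let $n\geq2$. The symmetric ratios of smooth, strictly convex, reversible bodies in $\R^{2n}$ form exactly the interval $[1,2)$. Each of these values is attained by a centrally symmetric body whose boundary is positively curved.
\end{thm}

The examples which prove this theorem have Hamiltonians in which position and momentum are coupled. The answer changes for the systems considered by Seifert.

\begin{defn}
A body is \emph{mechanical} if it has the form
\[
K=\left\{(q,p)\in\R^{2n} \;\middle|\; \tfrac12|p|^2+V(q)\leq E\right\},
\]
where $V\colon\R^n\to\R$ is smooth and convex, $V(q)\to\infty$ as $|q|\to\infty$, and $E>\min V$. We let $\cR_n$ be the supremum of $\cR(K)$ over all mechanical bodies in $\R^{2n}$.
\end{defn}

Our main result is the following.

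\begin{thm}\label{thm:mechanical}
Let $n\geq2$ and $\theta=2\pi/(n+1)$. Then
\[
\sqrt2-\frac{5}{n^2}\;\leq\;2\sqrt{\frac{2+\cos\theta}{5+\cos\theta}}\;\leq\;\cR_n\;\leq\;\sqrt2-\frac{10^{-6}}{n^2}.
\]
\end{thm}

In terms of Newton's equation, we obtain:

\begin{cor}\label{cor:newton}
Let $V$ be smooth and convex, with $V(q)\to\infty$ as $|q|\to\infty$. If $\ddot q=-\nabla V(q)$ has a non-constant periodic solution of action $a$, then it has a brake orbit of the same energy and of action less than $\sqrt2\,a$. No constant smaller than $\sqrt2$ has this property in all dimensions.
\end{cor}

\begin{rem}
We do not determine $\cR_n$ for any individual $n\geq2$, and we have not tried to optimize the constant $10^{-6}$. The number $\sqrt2$ has a simple origin. Along a closed orbit, the action is the integrated square of the distance of the momentum from its mean value. To make a chord, we measure the momentum from one of its own values instead, and on average this doubles the integral.
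\end{rem}

Our proofs rest on Clarke's dual action principle \cite{Clarke}. We recall it in Section \ref{sec:dual}, where we also prove Theorem \ref{thm:general}. The two halves of Theorem \ref{thm:mechanical} are proved in Sections \ref{sec:lower} and \ref{sec:upper}.

\section{Closed characteristics and chords of a convex body}\label{sec:dual}

The interior of a reversible convex body meets $L$. After a translation along $L$, we may and will assume that it contains the origin. We write
\[
h_K(a,b)=\max\{a\cdot q+b\cdot p \mid (q,p)\in K\}
\]
for the support function of $K$.

\begin{defn}
For an absolutely continuous path $z=(q,p)\colon[0,1]\to\R^{2n}$, let
\[
\ell_K(z)=\int_0^1h_K(-\dot p,\dot q)\,dt .
\]
We call $z$ a \emph{loop} if $z(0)=z(1)$, and an \emph{arc} if $p(0)=p(1)=0$. We define
\[
c(K)=\inf_{\text{loops}}\frac{\ell_K(z)^2}{4A(z)},\qquad
c_L(K)=\inf_{\text{arcs}}\frac{\ell_K(z)^2}{4A(z)},
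\]
where both infima are taken over paths with $A(z)>0$.
\end{defn}

These definitions require no smoothness of $\partial K$. Both quantities are monotone under inclusion and homogeneous of degree two under dilation, and so they are continuous in the Hausdorff metric.

The first assertion of the next proposition is Clarke's principle. Versions for symmetric orbits are also known; see \cite{JinLu}. We include a proof which treats the two cases together.

\begin{prop}\label{prop:dual}
If $K$ is a smooth reversible convex body, then
\[
\sys(K)=c(K),\qquad \sys_\rho(K)=2c_L(K).
\]
Moreover, every arc which attains $c_L(K)$ becomes a chord after a reparametrization, a positive dilation and a translation along $L$.
\end{prop}

\begin{proof}
Along a characteristic we have $h_K(-\dot p,\dot q)=-\dot p\cdot q+\dot q\cdot p$. Integration by parts gives $\ell_K=2A$ for closed characteristics and for chords. Their actions are therefore at least $c(K)$ and $c_L(K)$, respectively.

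For the converse, we may restrict to paths with $z(0)=0$, and describe such a path by $v=(-\dot p,\dot q)$. Let $Y\subset L^2([0,1],\R^{2n})$ be the closed subspace defined by $\int v=0$ in the case of loops, and by $\int\dot p=0$ in the case of arcs. Put $I(v)=\int_0^1h_K(v)^2\,dt$. We have $I\geq\ell_K^2$, with equality exactly when $h_K(v)$ is constant, and this can be arranged by reparametrization. Hence
\[
m=\inf\{I(v)\mid v\in Y,\ A=1\}
\]
equals $4c(K)$, respectively $4c_L(K)$. The functional $I$ is convex, continuous and coercive, and $A$ is weakly sequentially continuous, so the infimum is attained. Every minimizer of $\ell_K^2/4A$ gives a minimizer of $I$ after reparametrization and dilation.

Let $v_0$ be a minimizer, with path $z_0$. Then $h_K(v_0)=\sqrt m$. By homogeneity, $I\geq mA$ on $Y$, with equality at $v_0$. The derivative of $A$ at $v_0$ in a direction $w\in Y$ is $\int z_0\cdot w$. Since $I$ is convex, it follows that $w\mapsto m\int z_0\cdot w$ is a subgradient of $I|_Y$ at $v_0$. By the Hahn--Banach theorem, it extends to a subgradient of $I$ on $L^2$. Such a subgradient has the form $2\sqrt m\,x(t)$, where $x(t)\in\partial h_K(v_0(t))$ almost everywhere. In other words, $x(t)\in\partial K$ and $v_0(t)$ is an outer normal at $x(t)$.

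Now $2\sqrt m\,x-mz_0$ is orthogonal to $Y$. It is therefore a constant, which lies in $L$ in the case of arcs. Thus $x$ is a translate of $\frac12\sqrt m\,z_0$, and it is a closed characteristic, respectively a chord, of action $m/4$.

Finally, $\rho$ reverses the orientation of characteristics. A chord and its mirror image therefore form a brake orbit of twice the action. Conversely, $\rho$ has two fixed points on a simple brake orbit, and these divide it into two chords of equal action.
\end{proof}

We may thus extend the symmetric ratio continuously to all reversible convex bodies by setting $\cR=2c_L/c$.

\begin{lem}\label{lem:strict}
If $K$ is smooth, strictly convex and reversible, then $1\leq\cR(K)<2$.
\end{lem}

\begin{proof}
The first inequality is clear. Let $x=(q,p)$ be a closed characteristic of action $c(K)$. For any $s$, the path $x-(0,p(s))$, traversed once starting from time $s$, is an arc with the same values of $\ell_K$ and $A$ as $x$. Hence $c_L(K)\leq c(K)$.

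Suppose that equality holds. By Proposition \ref{prop:dual}, a translate of a positive dilate of this arc is a chord. This chord has the same outer normals as $x$, so it coincides with $x$ by strict convexity. It follows that $x(s)\in L$. Since $s$ was arbitrary, $A(x)=0$, which is impossible.
\end{proof}

We next construct the examples. On the first two degrees of freedom, introduce the coordinates
\[
X_\pm=\frac{q_1\pm p_2}{\sqrt2},\qquad Y_\pm=\frac{p_1\mp q_2}{\sqrt2}.
\]
They are symplectic, since $dY_+\wedge dX_++dY_-\wedge dX_-=dp_1\wedge dq_1+dp_2\wedge dq_2$. Let $\mu_\pm=\pi(X_\pm^2+Y_\pm^2)$, and let $\mu_j=\pi(q_j^2+p_j^2)$ for $j\geq3$. The involution $\rho$ exchanges $\mu_+$ with $\mu_-$ and preserves each $\mu_j$. For an integer $m\geq1$, set
\[
H_m=\mu_+^m+\mu_-^m+\sum_{j=3}^n\Big(\frac{\mu_j}{2}\Big)^m,\qquad K_m=\{H_m\leq1\}.
\]
This is a smooth reversible convex body.

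\begin{lem}\label{lem:example}
We have $\sys(K_m)=1$ and $\sys_\rho(K_m)=2^{1-1/m}$.
\end{lem}

\begin{proof}
The flow of $H_m$ preserves all of the functions $\mu$. It rotates each of the $n$ coordinate planes in which the corresponding $\mu$ is non-zero, at a non-zero speed and in the sense of positive action. A closed characteristic therefore has action at least $\mu_++\mu_-+\sum_j\mu_j$. On $\partial K_m$ this sum is at least $1$, and the circle $\mu_+=1$ has action $1$.

A brake orbit meets $L$, so $\mu_+=\mu_-=\mu$ along it. Its action is thus at least $2\nu$, where $\nu=\mu+\sum_j\mu_j/2$. Since $2\nu^m\geq H_m=1$, we have $2\nu\geq2^{1-1/m}$. Now consider the trajectory through a point of $L\cap\partial K_m$ at which $\mu_j=0$ for all $j\geq3$. The two remaining planes rotate at the same speed, so this trajectory is a brake orbit of action $2\mu=2^{1-1/m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
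By Lemma \ref{lem:strict}, only values in $[1,2)$ occur. For $0\leq s<1$, the even polynomial $(1-s)H_1+sH_m$ has positive definite Hessian. Its sublevel set at height $1$ is therefore a centrally symmetric reversible body with positively curved boundary. The symmetric ratio of this body depends continuously on $s\in[0,1]$. By Lemma \ref{lem:example}, it takes every value in $[1,2^{1-1/m})$ for some $s<1$. Since $m$ is arbitrary, the theorem follows.
\end{proof}

\begin{rem}
For $n=2$, the bodies $K_m$ converge to a bidisc whose two factors are exchanged by $\rho$. The bidisc also appears in Cant's paper \cite{Cant}, as the source of a Legendrian whose shortest chord is as long as the systole. For Theorem \ref{thm:general}, the Legendrian must in addition be the fixed locus of a symmetry of the hypersurface.
\end{rem}

\section{A lower bound for $\cR_n$}\label{sec:lower}

We will use a potential whose graph is a cone with $N=n+1$ faces. The momentum can then return to zero only if the particle spends equal amounts of time over all faces. A closing condition of this kind also governs Haim-Kislev's formula for the capacity of a polytope \cite{HaimKislev}.

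Let $u_1,\dots,u_N$ be vectors which span $\R^n$ and have sum zero. Up to scale, this is the only linear relation among them. Put
\[
V(q)=\max_j\,u_j\cdot q,\qquad K=\left\{\tfrac12|p|^2+V(q)\leq1\right\}.
\]
Then $K$ is a reversible convex body. Let $P\colon[0,1]\to\R^n$ be the closed polygon with $\int P=0$ and with $\dot P=-u_j$ on $[(j-1)/N,j/N]$. Define
\[
f(\sigma)=\max\Big\{\Big|\sum_jb_ju_j\Big|^2 \;\Big|\; 0\leq b_j\leq\frac1N,\ \sum_jb_j=\sigma\Big\},\qquad 0\leq\sigma\leq1,
\]
and
\[
S=\int_0^1|P|^2\,dt,\qquad M=\int_0^1f(\sigma)\,d\sigma .
\]

\begin{lem}\label{lem:loop}
We have $c(K)\leq4/\sqrt{54\,S}$.
\end{lem}

\begin{proof}
Consider the loop with $p=P$ and $\dot q=\kappa P$, where $\kappa>0$ and $\kappa^2S=2/3$. For $(x,y)\in K$ we have
\[
u_j\cdot x+\dot q\cdot y\leq1-\tfrac12|y|^2+\dot q\cdot y\leq1+\tfrac12|\dot q|^2 .
\]
Hence $\ell_K\leq4/3$. Since $A=\kappa S=\sqrt{2S/3}$, the result follows.
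\end{proof}

\begin{lem}\label{lem:arc}
We have $c_L(K)\geq4/\sqrt{54\,M}$.
\end{lem}

\begin{proof}
We first estimate the support function. Given $(a,b)\neq0$, let
\[
s_0=\max\{a\cdot x\mid V(x)\leq1\},\qquad s=\max\big(s_0,\,|b|/\sqrt2\big).
\]
By the bipolar theorem, $a\in s_0\operatorname{conv}\{u_j\}\subset s\operatorname{conv}\{u_j\}$. So there are unique numbers $\beta_j\geq0$ with $a=\sum\beta_ju_j$ and $\sum\beta_j=s$. Let $y=b/s$, and note that $|y|^2\leq2$. There is a point $(x,y)\in K$ with $a\cdot x=s_0(1-\frac12|y|^2)$. This number equals $s(1-\frac12|y|^2)$, because either $s=s_0$ or $|y|^2=2$. Therefore
\begin{equation}\label{eq:support}
h_K(a,b)\geq a\cdot x+b\cdot y=s+\frac{|b|^2}{2s}.
\end{equation}

Now let $z=(q,p)$ be an arc with $A(z)>0$. Apply the above to $(a,b)=(-\dot p(t),\dot q(t))$, obtaining functions $s(t)$ and $\beta_j(t)$. Where $\dot z=0$, we take $s$, $\beta_j$ and $|\dot q|^2/s$ to be zero. Set
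\[
T=\int_0^1s\,dt,\qquad W=\int_0^1\frac{|\dot q|^2}{2s}\,dt .
\]
By \eqref{eq:support}, $\ell_K(z)\geq T+W$. Since $p(1)=p(0)$, the numbers $\int_0^1\beta_j$ are all equal, and so each of them is $T/N$. Since $p(0)=0$, it follows that
\[
|p(t)|^2=\Big|\sum_j\Big(\int_0^t\beta_j\Big)u_j\Big|^2\leq T^2f\Big(\frac1T\int_0^ts\Big).
\]
Thus $\int|p|^2s\,dt\leq T^3M$, and the Cauchy--Schwarz inequality gives $A(z)\leq\sqrt{2MT^3W}$. The inequality of arithmetic and geometric means, applied to $T/3,T/3,T/3,W$, gives $(T+W)^2\geq16\sqrt{T^3W/27}$. Combining these estimates proves the lemma.
\end{proof}

\begin{prop}\label{prop:lower}
With $\theta=2\pi/N$, we have
\[
\cR_n\geq2\sqrt{\frac{2+\cos\theta}{5+\cos\theta}}\geq\sqrt2-\frac5{n^2}.
\]
\end{prop}

\begin{proof}
The smooth convex potentials $\eps\log\sum_j\exp(u_j\cdot q/\eps)$ converge uniformly to $V$ as $\eps\to0$, so $K$ is a Hausdorff limit of mechanical bodies. By Lemmas \ref{lem:loop} and \ref{lem:arc},
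\begin{equation}\label{eq:SM}
\cR_n\geq\cR(K)\geq2\sqrt{S/M}.
\end{equation}

The vectors $(\cos j\theta)_j$ and $(\sin j\theta)_j$ are linearly independent, and they lie in the hyperplane of $\R^N$ on which the coordinates sum to zero. Completing them to a basis of this hyperplane, we find $w_j\in\R^{n-2}$ such that the vectors
\[
u_j=(\cos j\theta,\ \sin j\theta,\ \eta\,w_j)
\]
span $\R^n$ and have sum zero for every $\eta>0$. The quantities $S$ and $M$ are defined and continuous for all $\eta\geq0$. We may therefore evaluate the right side of \eqref{eq:SM} at $\eta=0$.

In this case $P$ is a regular planar $N$-gon centered at the origin. If $r$ is its circumradius, then
\[
S=r^2\int_0^1\big((1-t)^2+t^2+2t(1-t)\cos\theta\big)\,dt=\frac{2+\cos\theta}{3}\,r^2 .
\]
To compute $f$, fix a unit vector $e$ in the plane of the polygon. Under the constraints defining $f(\sigma)$, the sum $\sum b_j\,u_j\cdot e$ is maximized by filling up the $b_j$ in order of decreasing $u_j\cdot e$. The indices with $b_j=1/N$ are then cyclically consecutive, and there is at most one other non-zero $b_j$, adjacent to them. By the dihedral symmetry, the resulting vector has length $|P(\sigma)-P(0)|$, whatever the choice of $e$. Hence $f(\sigma)=|P(\sigma)-P(0)|^2$, and
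\[
M=S+r^2=\frac{5+\cos\theta}{3}\,r^2 .
\]
This proves the first inequality. For the second, put $R=2\sqrt{S/M}$. Then $R\geq1$, and
\[
\sqrt2-R=\frac{1}{\sqrt2+R}\cdot\frac{2(1-\cos\theta)}{5+\cos\theta}\leq\frac{\theta^2}{4(\sqrt2+1)}\leq\frac5{n^2}.\qedhere
\]
\end{proof}

\section{An upper bound for $\cR_n$}\label{sec:upper}

To finish the proof of Theorem \ref{thm:mechanical}, it remains to establish the following.

\begin{prop}\label{prop:upper}
Every mechanical body $K\subset\R^{2n}$ satisfies $\cR(K)\leq\sqrt2-10^{-6}n^{-2}$.
\end{prop}

We will build test arcs from a closed characteristic of least action in three ways. Changing the starting point gives the bound $\sqrt2$. If this bound is nearly attained, then a second family of arcs shows that the momentum moves by a definite amount during most short time intervals. We then lengthen some of these intervals and shorten others. There are $2n+2$ linear conditions to respect in doing so, and this is where the dimension enters.

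\subsection{The setting}

Let $(q,p)$ be a periodic solution of $\dot q=p$, $\dot p=-\nabla V(q)$ on $\partial K$, of action $c(K)$. For $\alpha,\beta>0$, the map $(q,p)\mapsto(\alpha q,\beta p)$ takes mechanical bodies to mechanical bodies and preserves $\cR$. It multiplies periods by $\alpha/\beta$ and actions by $\alpha\beta$. We may therefore assume that our solution has period $1$ and action $1$. Writing $\int$ for the integral over $\R/\Z$, we then have
\begin{equation}\label{eq:normal}
\int p=0,\qquad\int|p|^2=1,\qquad\cR(K)=2c_L(K).
\end{equation}

Define a convex function $\Lambda\colon\R^n\to(0,\infty]$ by
\[
\Lambda(u)=\sup_{x\in\R^n}\big(E-V(x)-u\cdot x\big).
\]
For $u=\dot p(t)$, the supremum is attained at $x=q(t)$. Consequently,
\begin{equation}\label{eq:cost}
\int\Lambda(\dot p)=\int\big(\tfrac12|p|^2-\dot p\cdot q\big)=\frac32 .
\end{equation}

\begin{defn}
A Lipschitz path $P\colon[0,1]\to\R^n$ is \emph{admissible} if $P(0)=P(1)=0$ and $\int_0^1\Lambda(\dot P)\leq3/2$. We let $G$ be the supremum of $\int_0^1|P|^2$ over all admissible paths.
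\end{defn}

\begin{lem}\label{lem:test}
The number $G$ is finite, and $\cR(K)\sqrt G\leq2$.
\end{lem}

\begin{proof}
Let $P\neq0$ be admissible, and let $\|P\|$ be its $L^2$ norm. Consider an arc $(Q,P)$ with $\dot Q=P/\|P\|$. For $(x,y)\in K$ we have
\[
-\dot P\cdot x+\dot Q\cdot y\leq-\dot P\cdot x+\tfrac12|y|^2+\tfrac12|\dot Q|^2\leq\Lambda(\dot P)+\tfrac12|\dot Q|^2 .
\]
Hence $\ell_K\leq2$, while $A=\|P\|$. It follows that $c_L(K)\leq1/\|P\|$. Since $c_L(K)>0$, both claims follow from \eqref{eq:normal}.
\end{proof}

From now on we write $G=2+\delta$.

\subsection{Three families of admissible paths}

For $s\in\R/\Z$, let
\[
F(s)=\int|p(t)-p(s)|^2\,dt=1+|p(s)|^2 .
\]

\begin{lem}\label{lem:base}
We have $F\leq G$ and $\delta\geq0$. Moreover, the set $\mathcal G=\{F\geq2-3\delta\}$ has measure at least $3/4$.
\end{lem}

\begin{proof}
The path $t\mapsto p(s+t)-p(s)$ is admissible by \eqref{eq:cost}, so $F(s)\leq G$. The non-negative function $G-F$ has integral $\delta$. By Markov's inequality, it exceeds $4\delta$ on a set of measure at most $1/4$.
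\end{proof}

For a continuous map $g\colon\R/\Z\to\R^n$ and $0<h\leq1/4$, we measure the motion of $g$ just before time $s$ by
\[
w_h(g;s)=|g(s)-g(s-h)|+\Big(\int_{s-h}^s|g(t)-g(s)|^2\,dt\Big)^{1/2}.
\]
As functions of $s$, the two terms have $L^2$ norms at most $2\|g\|$ and $2\sqrt h\,\|g\|$. Therefore
\begin{equation}\label{eq:w}
\int w_h(g;s)^2\,ds\leq9\int|g|^2 .
\end{equation}

\begin{lem}\label{lem:move}
If $0<h\leq1/4$ and $8\delta\leq h$, then $w_h(p;s)\geq h/2$ for all $s\in\mathcal G$.
\end{lem}

\begin{proof}
We remove the interval $I=[s-h,s]$ and distribute its displacement $v=p(s)-p(s-h)$ over the complementary interval $J=[s,s+1-h]$. That is, we define
\[
P(\sigma)=p\big(s+(1-h)\sigma\big)-p(s)+\sigma v,\qquad0\leq\sigma\leq1 .
\]
Then $P(0)=P(1)=0$. With $t=s+(1-h)\sigma$, we have $\dot P(\sigma)=(1-h)\dot p(t)+\int_I\dot p$, and Jensen's inequality gives
\[
\Lambda(\dot P(\sigma))\leq(1-h)\Lambda(\dot p(t))+\int_I\Lambda(\dot p).
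\]
Integrating in $\sigma$ and using \eqref{eq:cost}, we see that $P$ is admissible. Hence $\int_0^1|P|^2\leq G$, and by the triangle inequality
\[
\|p-p(s)\|_{L^2(J)}\leq\sqrt{(1-h)G}+|v| .
\]
Adding $\|p-p(s)\|_{L^2(I)}$ to both sides, we obtain
\[
\sqrt{F(s)}\leq\sqrt{(1-h)G}+w_h(p;s).
\]
For $s\in\mathcal G$ we have $F(s)-(1-h)G\geq2h-4\delta\geq3h/2$. On the other hand, $\sqrt{F(s)}+\sqrt{(1-h)G}\leq2\sqrt G\leq3$. Dividing the first estimate by the second completes the proof.
\end{proof}

\begin{lem}\label{lem:weight}
Let $\varphi\colon\R/\Z\to[-1,1]$ be a measurable function such that
\begin{equation}\label{eq:constraints}
\int\varphi=0,\qquad\int\varphi\,\Lambda(\dot p)=0,\qquad\int\varphi\,\dot p=0,\qquad\int\varphi\,p=0 .
\end{equation}
Let $\psi\colon\R/\Z\to\R^n$ be defined by $\dot\psi=\varphi\dot p$ and $\int\psi=0$. Then $\int|\psi|^2\leq\delta/2$.
\end{lem}

\begin{proof}
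For $|\eps|<1$, put $p_\eps=p+\eps\psi$, so that $\dot p_\eps=(1+\eps\varphi)\dot p$. Fix $s$, and parametrize the path $p_\eps(t)-p_\eps(s)$, $s\leq t\leq s+1$, by
\[
\tau=\int_s^t(1+\eps\varphi)\in[0,1].
\]
Its derivative with respect to $\tau$ is $\dot p(t)$, so it is admissible by \eqref{eq:cost} and \eqref{eq:constraints}. Thus
\[
F_\eps(s):=\int|p_\eps(t)-p_\eps(s)|^2\,(1+\eps\varphi(t))\,dt\leq G .
\]

Let $X=\int|\psi|^2$, $b=\int\varphi\psi$ and $\gamma=\int\varphi\,p\cdot\psi$. By \eqref{eq:constraints}, $\int(1+\eps\varphi)p_\eps=\eps^2b$, and so
\[
F_\eps(s)=|p_\eps(s)|^2-2\eps^2\,p_\eps(s)\cdot b+\int|p_\eps|^2(1+\eps\varphi).
\]
The even and odd parts of this polynomial in $\eps$ are
\begin{align*}
F^{\mathrm{ev}}(s)&=|p(s)|^2+\eps^2|\psi(s)|^2-2\eps^2\,p(s)\cdot b+1+\eps^2X+2\eps^2\gamma,\\
F^{\mathrm{odd}}(s)&=2\eps\,p(s)\cdot\psi(s)-2\eps^3\,\psi(s)\cdot b+C_\eps,
\end{align*}
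where $C_\eps$ is independent of $s$. We now average $F_\eps$ and $F_{-\eps}$ with weights chosen to cancel $\gamma$:
\begin{align*}
G&\geq\int\Big(\frac{1-\eps\varphi}{2}\,F_\eps+\frac{1+\eps\varphi}{2}\,F_{-\eps}\Big)
=\int F^{\mathrm{ev}}-\eps\int\varphi\,F^{\mathrm{odd}}\\
&=\big(2+2\eps^2X+2\eps^2\gamma\big)-\big(2\eps^2\gamma-2\eps^4|b|^2\big)
\;\geq\;2+2\eps^2X .
\end{align*}
Letting $\eps\to1$ gives $X\leq\delta/2$.
\end{proof}

\subsection{Existence of a short brake orbit}

We can now combine the three estimates.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $k=2n+2$ and $h=1/(12k)$. We claim that
\begin{equation}\label{eq:delta}
\delta\geq\delta_0:=\frac{h^2}{72}=\frac1{41472\,(n+1)^2}.
\end{equation}
This is clear if $8\delta>h$, so assume that $8\delta\leq h$.

Divide $\R/\Z$ into $4k$ intervals of length $3h$, and consider functions $\varphi$ which take a constant value $a_j\in[-1,1]$ on the $j$-th interval. The conditions \eqref{eq:constraints} are $k$ homogeneous linear equations in the $a_j$. They cut out a non-empty polytope in the cube $[-1,1]^{4k}$. At a vertex of this polytope, at least $3k$ of the $a_j$ are equal to $\pm1$. Let $\varphi$ be such a vertex, and let $\psi$ be as in Lemma \ref{lem:weight}.

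On an interval with $a_j=\pm1$, the map $\psi$ differs from $\pm p$ by a constant. Hence $w_h(\psi;s)=w_h(p;s)$ whenever $[s-h,s]$ is contained in one of these intervals. The set of such $s$ has measure at least $3k\cdot2h=1/2$. By Lemma \ref{lem:base}, it meets $\mathcal G$ in a set of measure at least $1/4$. Lemma \ref{lem:move}, inequality \eqref{eq:w} and Lemma \ref{lem:weight} now give
\[
\frac14\Big(\frac h2\Big)^2\leq\int w_h(\psi;s)^2\,ds\leq9\int|\psi|^2\leq\frac{9\delta}2,
\]
which is \eqref{eq:delta}.

Finally, by Lemma \ref{lem:test} and the inequality $(n+1)^2\leq4n^2$,
\[
\cR(K)\leq\frac2{\sqrt{2+\delta_0}}\leq\sqrt2-\frac{\delta_0}4\leq\sqrt2-\frac{10^{-6}}{n^2}.\qedhere
\]
\end{proof}

Propositions \ref{prop:lower} and \ref{prop:upper} together prove Theorem \ref{thm:mechanical}. Since every non-constant periodic solution has action at least the systole of its energy level, they also prove Corollary \ref{cor:newton}.

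\end{document}
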